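# A short proof of the Fokker–Planck approximation of the Becker–Döring equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoltz and Terrier linked the Becker–Döring equations to a Fokker–Planck equation on finite times. Their key theorem is a decay estimate for all derivatives of the solution of a diffusion equation with unbounded coefficient, which they proved by stochastic analysis. We give a short deterministic proof. The maximum principle bounds the *time* derivatives, and in one dimension these control the weighted space derivatives. The resulting bounds are uniform in time. We then deduce their two approximation theorems from a single computation.

## 1. Results

Write $\langle x\rangle=(1+x^2)^{1/2}$. As in [ST, §3], the monomer concentration is fixed, and we include it as a factor in the absorption rate $\beta$. With emission rate $\alpha$, the Becker–Döring equations are $\dot c_n=(\mathcal Bc)_n$, where
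$$
(\mathcal Bc)_n=\beta(n-1)c_{n-1}-\big(\alpha(n)+\beta(n)\big)c_n+\alpha(n+1)c_{n+1}.
$$
Their Fokker–Planck approximation is
$$
c_t=-(Fc)_x+\tfrac12(Dc)_{xx},\qquad F=\beta-\alpha,\quad D=\beta+\alpha .
$$
Stoltz and Terrier relate both equations to the diffusion
$$
u_t=Au\quad\text{on }[0,\infty)\times\mathbb R,\qquad u(0,\cdot)=f,\qquad A=a(q)\,\partial_q^2,\quad a=\tfrac12\sigma^2 . \tag{1}
$$
Their Assumptions 3–5 and their choice of $\sigma$ imply the following, with $0\le\gamma\le\frac12$. Here $\asymp$ means that the ratio is bounded above and below by positive constants.

* **(A1)** $\sigma\in C^\infty(\mathbb R)$, $\sigma\asymp\langle q\rangle^{\gamma/2}$, and $\sigma^{(j)}=O(\langle q\rangle^{\gamma/2-j})$ for all $j\ge1$.
* **(A2)** $f\in C^\infty(\mathbb R)$, and $\sigma^nf^{(n)}$ is bounded for every $n\ge0$.
* **(A3)** $\alpha,\beta\in C^\infty([0,\infty))$, with $\alpha,\beta=O(x^\gamma)$ and $\alpha',\beta'=O(x^{\gamma-1})$ at infinity. For some $M>0$, we have $F\asymp x^\gamma$ and $D=\sigma^2$ on $[M,\infty)$.

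### The decay theorem

**Theorem 1.** *Let $\sigma$ be a smooth positive function on $\mathbb R$ such that*
$$
\sigma^{j-2}a^{(j)}\ \text{ is bounded for every } j\ge1, \tag{H}
$$
*and let $f$ satisfy (A2). Then (1) has a solution $u\in C^\infty([0,\infty)\times\mathbb R)$ with*
$$
\sup_{t\ge0,\ q\in\mathbb R}\ \sigma(q)^n\,|\partial_q^nu(t,q)|<\infty\qquad\text{for every }n\ge0 .
$$
*It is the only classical solution that grows at most polynomially in $q$, uniformly on bounded time intervals.*

Condition (A1) implies (H) whenever $0\le\gamma\le2$. Indeed, Leibniz's rule gives $a^{(j)}=O(\langle q\rangle^{\gamma-j})$, so $\sigma^{j-2}a^{(j)}=O(\langle q\rangle^{j(\gamma/2-1)})$. In this case Theorem 1 gives
$$
|\partial_q^nu(t,q)|\le K_n\langle q\rangle^{-n\gamma/2}\qquad(n\ge0,\ t\ge0,\ q\in\mathbb R). \tag{2}
$$
This contains the decay theorem [ST, Theorem 9], where $\gamma\le\frac12$ and $K_n$ depends on $t$. A growth condition for uniqueness is implicit there. Tychonoff's example shows that one is needed even for $\sigma=1$.

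### The approximation theorems

Assume (A1)–(A3) with $0\le\gamma\le\frac23$. Keep $F$ and $D$ on $[M,\infty)$, and redefine them to the left of $M$ as follows: take $D=\sigma^2$, and take for $F$ any smooth positive extension that equals $\langle x\rangle^\gamma$ near $-\infty$. Then $G(x)=\int_M^x dy/F(y)$ is a diffeomorphism of $\mathbb R$. Set
$$
Q(t,x)=G^{-1}(G(x)-t),\qquad c(t,x)=u(t,Q(t,x)),\qquad c_n(t)=c(t,n).
$$

**Theorem 2.** *There are constants $C,p$ such that, for all $t\ge0$, all real $x\ge M$ and all integers $n\ge M$,*
$$
\big|c_t+(Fc)_x-\tfrac12(Dc)_{xx}\big|\le C(1+t)^p\,x^{\gamma-1}, \tag{3}
$$
$$
\big|\dot c_n-(\mathcal Bc)_n\big|\le C(1+t)^p\,n^{-\gamma/2}. \tag{4}
$$

These residual bounds are [ST, Theorems 12 and 13]. There they are stated for $\gamma\le\frac12$, with an unspecified continuous function of $t$, on the region $Z_M=\{x\ge M,\ 0\le t\le G(x)\}$. On $Z_M$ we have $Q\ge M$, so our $c$ is exactly their function, whichever extension of $F$ is chosen. The extension also gives a meaning to $c_{n-1}$ in (4) when $(t,n)\in Z_M$ but $(t,n-1)\notin Z_M$.

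The paper [ST] also analyses a splitting scheme. That analysis is independent of these three theorems, and we do not revisit it.

### Previous proofs

The proof of the decay theorem in [ST, Appendix C] obtains smoothness from Hörmander's theorem and represents $u$ by the Feynman–Kac formula. It then applies the Lamperti transform and differentiates the stochastic flow to every order. The resulting expressions are estimated by Faà di Bruno's formula and five auxiliary lemmas. Three further lemmas on the characteristics prepare the approximation theorems.

Sidorenko and Kolokoltsov [SK, Theorem 2] recently proved bounds of the form $|\partial^ku|\le Ce^{Ct}\langle q\rangle^{s-k}$, $k\le n$, in any dimension, for data in corresponding weighted spaces. Taking $s=n(1-\gamma/2)$ and truncating the data gives another route to the decay theorem. Their proof also uses derivatives of stochastic flows and Faà di Bruno's formula.

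On the analytic side, derivative estimates for unbounded coefficients have been obtained by Bernstein's method [BL]. One could also apply the Lamperti transform and quote parabolic Schauder theory, which moves the work into that theory.

### What is new

The contribution is the proof of Theorem 1. The functions $\partial_t^iu=A^iu$ solve the same equation as $u$, so the maximum principle bounds them. One calculus lemma then shows that bounding $u,Au,\dots,A^ku$ is equivalent to bounding $\sigma^n\partial_q^nu$ for $n\le2k$.

This argument uses no probability, change of variable or parabolic regularity theory, and it yields existence and smoothness along with the estimate. Apart from calculus and Arzelà–Ascoli, the only quoted result is the Sturm–Liouville expansion on a compact interval. The uniformity in time and the wider ranges of $\gamma$ require no extra work.

The ingredients are classical. It is standard that a contraction semigroup does not increase the norms $\|A^i\cdot\|$ associated with its generator [P]. Exhaustion by Dirichlet problems is also standard. Inequality (5) below is a weighted form of Landau's inequality [L]. The function $Q$ and the comparison by Taylor expansion in Section 3 come from [ST], and that section shortens their computation.

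## 2. Proof of Theorem 1

For $j=1$, condition (H) says that $\sigma'$ is bounded. Put $L=\sigma(0)+\sup|\sigma'|$, so that $\sigma(q)\le L(1+|q|)$.

Let $I=[-R,R]$ with $R\ge1$. Then $\sigma\le2LR$ on $I$. Write $\|\cdot\|$ for the supremum norm on $I$, and set
$$
N_n(g)=\max_{0\le j\le n}\|\sigma^jg^{(j)}\| .
$$
In this section the constants in $\lesssim$ and $\asymp$ depend only on $\sigma$ and the order of differentiation. In particular, they do not depend on $R$.

**Lemma.** *For every $k\ge0$ and $g\in C^\infty(I)$,*
$$
N_{2k}(g)\asymp\max_{0\le i\le k}\|A^ig\| .
$$

*Proof.* Fix $q\in I$ and let $h=\sigma(q)/(2L)\le R$. One of the points $q\pm h$ lies in $I$. Between $q$ and that point we have $\sigma\ge\sigma(q)-Lh=Lh$, and hence $|g''|\le2\|Ag\|/(Lh)^2$. Taylor's formula gives $h|g'(q)|\le2\|g\|+\|Ag\|/L^2$. Therefore
$$
N_1(g)\lesssim\|g\|+\|Ag\| . \tag{5}
$$

For $n\ge0$, Leibniz's rule gives
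$$
\sigma^n(Ag)^{(n)}=\tfrac12\sigma^{n+2}g^{(n+2)}+\sum_{j=1}^n\binom nj\big(\sigma^{j-2}a^{(j)}\big)\,\sigma^{n+2-j}g^{(n+2-j)} .
$$
By (H), the sum has norm $\lesssim N_{n+1}(g)$. Hence
$$
N_n(Ag)\lesssim N_{n+2}(g)\lesssim N_n(Ag)+N_{n+1}(g).
$$
Iterate the second inequality until its last term is $N_1(g)$, and apply (5). This gives
$$
N_{n+2}(g)\asymp\|g\|+N_n(Ag),
$$
and the lemma follows by induction on $k$. ∎

We recall the **maximum principle**. Let $z$ be continuous on $[0,T]\times I$ and satisfy $z_t\le Az$ classically for $t>0$, $|q|<R$. Then $z$ attains its maximum where $t=0$ or $|q|=R$. Indeed, for $\varepsilon>0$, the function $z-\varepsilon t$ cannot attain its maximum anywhere else, because at such a point $z_t\ge\varepsilon$ and $Az\le0$. Now let $\varepsilon\to0$.

**Step 1: separation of variables on $I$.** Fix $\chi\in C_c^\infty((-1,1))$ equal to $1$ near $0$, and put $f_R(q)=\chi(q/R)f(q)$. Since $\sigma/R\le2L$ on $I$, Leibniz's rule gives $N_n(f_R)\lesssim N_n(f)$.

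By the Sturm–Liouville theorem [T, Chapter 5], the space $L^2(I,dq/a)$ has an orthonormal basis of smooth functions $\varphi_j$, $j\ge1$, with
$$
A\varphi_j=-\lambda_j\varphi_j,\qquad\varphi_j(\pm R)=0,\qquad\lambda_j\ge\delta_Rj^2
$$
for some $\delta_R>0$. Let $b_j=(f_R,\varphi_j)$ be the coefficients of $f_R$, and set
$$
u_R(t,q)=\sum_jb_je^{-\lambda_jt}\varphi_j(q).
$$

For fixed $R$, this series converges uniformly on $[0,\infty)\times I$ together with all its derivatives. To see this, note first that $\lambda_j^m|b_j|=|(A^mf_R,\varphi_j)|$ by integration by parts, and this is bounded in $j$ for every $m$. Next, $\int_I(\varphi_j')^2\,dq=\lambda_j$ gives $\|\varphi_j\|\le(2R\lambda_j)^{1/2}$. By the Lemma, each derivative of $\varphi_j$ therefore grows at most polynomially in $\lambda_j$, which proves the convergence.

**Step 2: the estimate.** Term by term, $A^iu_R$ solves $z_t=Az$ and vanishes at $q=\pm R$. Its initial value is $A^if_R$. Apply the maximum principle to $\pm A^iu_R$, and use the Lemma once in each direction. For all $t\ge0$ we obtain
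$$
N_{2k}(u_R(t))\lesssim\max_{i\le k}\|A^iu_R(t)\|\le\max_{i\le k}\|A^if_R\|\lesssim N_{2k}(f_R)\lesssim N_{2k}(f). \tag{6}
$$
By (A2), the right side is bounded independently of $R$.

**Step 3: the limit.** By (6), each derivative $\partial_t^i\partial_q^nu_R=\partial_q^nA^iu_R$ is bounded on each compact subset of $[0,\infty)\times\mathbb R$, uniformly for large $R$. By Arzelà–Ascoli and a diagonal argument, there is a sequence $R\to\infty$ along which $u_R$ and all its derivatives converge locally uniformly. The limit $u$ is smooth, solves (1), and inherits the bounds (6).

**Step 4: uniqueness.** Let $z$ be the difference of two solutions of polynomial growth. Fix $T$, and choose an integer $m\ge1$ such that $z=o(q^{2m})$ as $|q|\to\infty$, uniformly for $t\le T$. Since $\sigma\le L(1+|q|)$, the function $\psi=e^{\kappa t}(1+q^{2m})$ satisfies $\psi_t\ge A\psi$ for large $\kappa$. For $\varepsilon>0$ and all large $R$, the maximum principle gives $\pm z-\varepsilon\psi\le0$ on $[0,T]\times I$. Letting $R\to\infty$ and then $\varepsilon\to0$ gives $z=0$. ∎

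## 3. Proof of Theorem 2

Write $X=\langle x\rangle$. In this section, $O(Y)$ denotes a quantity bounded in absolute value by $C(1+t)^pY$, with $C,p$ independent of $t$, $x$ and $n$. On all of $\mathbb R$ we have
$$
F,D\asymp X^\gamma,\qquad F',D',D''=O(X^{\gamma-1}).
$$

**The characteristics.** Differentiating $G(Q)=G(x)-t$ gives
$$
Q_t=-F(Q),\qquad Q_x=\frac{F(Q)}{F(x)},\qquad Q_{xx}=Q_x\,\frac{F'(Q)-F'(x)}{F(x)} .
$$
The first equation shows that $|\partial_t\langle Q\rangle^{1-\gamma}|\le C$. So $\langle Q\rangle^{1-\gamma}$ and $X^{1-\gamma}$ differ by at most $Ct$. Both are at least $1$, so each is at most $1+Ct$ times the other. Thus $\langle Q\rangle^s=O(X^s)$ for every fixed real $s$.

For $H=F$ or $H=D$, it follows that $\partial_tH(Q)=-(FH')(Q)=O(X^{2\gamma-1})$. Integrating in time and using the formulas above, we get
$$
H(Q)=H(x)+O(X^{2\gamma-1}),\qquad Q_x=1+O(X^{\gamma-1}),\qquad Q_{xx}=O(X^{-1}). \tag{7}
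$$

**The common computation.** Put $w(t,x)=u_{qq}(t,Q(t,x))$. By (2) and (7),
$$
c,\ c_x=O(1),\qquad w=O(X^{-\gamma}),\qquad w_x=O(X^{-3\gamma/2}), \tag{8}
$$
and
$$
c_{xx}=Q_x^2\,w+Q_{xx}\,u_q(t,Q)=w+O(X^{-1}). \tag{9}
$$
Since $Q_t+F(x)Q_x=0$, we have $c_t+Fc_x=u_t(t,Q)=\frac12D(Q)w$. By (7) and (8), this gives
$$
c_t=-Fc_x+\tfrac12Dw+O(X^{\gamma-1}). \tag{10}
$$
It remains to check that the Fokker–Planck and Becker–Döring operators both have this same leading part.

**Proof of (3).** By (8) and (9),
$$
\begin{aligned}
-(Fc)_x+\tfrac12(Dc)_{xx}&=-Fc_x+\tfrac12Dc_{xx}+D'c_x+\big(\tfrac12D''-F'\big)c\\
&=-Fc_x+\tfrac12Dw+O(X^{\gamma-1}).
\end{aligned}
$$
Comparing with (10) gives (3).

**Proof of (4).** Let $n\ge M$ be an integer. Since $\gamma\le\frac23$, we have $n^{-1}\le n^{-3\gamma/2}$, or equivalently $n^{\gamma-1}\le n^{-\gamma/2}$. So (8) and (9) give
$$
c_{xx}(t,x)=w(t,n)+O(n^{-3\gamma/2})\qquad\text{for }|x-n|\le1 .
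$$
By Taylor's formula,
$$
c_{n\pm1}-c_n=\pm c_x(t,n)+\tfrac12w(t,n)+O(n^{-3\gamma/2}).
$$
By (A3), the differences $\alpha(n+1)-\alpha(n)$ and $\beta(n-1)-\beta(n)$ are $O(n^{\gamma-1})$. As $c$ is bounded,
$$
\begin{aligned}
(\mathcal Bc)_n&=\beta(n)(c_{n-1}-c_n)+\alpha(n)(c_{n+1}-c_n)+O(n^{\gamma-1})\\
&=-F(n)\,c_x(t,n)+\tfrac12D(n)\,w(t,n)+O(n^{-\gamma/2}).
\end{aligned}
$$
Comparing with (10) at $x=n$ gives (4). ∎

## References

[BL] M. Bertoldi and L. Lorenzi, *Estimates of the derivatives for parabolic operators with unbounded coefficients*, Trans. Amer. Math. Soc. 357 (2005), 2627–2664.

[L] E. Landau, *Einige Ungleichungen für zweimal differentiierbare Funktionen*, Proc. London Math. Soc. (2) 13 (1914), 43–49.

[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[SK] A. Sidorenko and V. Kolokoltsov, *Weighted derivative estimates for Kolmogorov equations*, arXiv:2610.13241 (2026).

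[ST] G. Stoltz and P. Terrier, *A mathematical justification of the finite time approximation of Becker–Döring equations by a Fokker–Planck dynamics*, arXiv:1810.01462 (2018).

[T] G. Teschl, *Ordinary Differential Equations and Dynamical Systems*, Graduate Studies in Mathematics 140, American Mathematical Society, 2012.
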